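\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Pk}{P_\kappa}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sub}{\subseteq}

\begin{document}

\begin{center}
{\large THE STRONG TREE PROPERTY, STATIONARY REFLECTION\\[2pt] AND THE SINGULAR CARDINAL HYPOTHESIS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} It is an open problem whether Solovay's theorem that $\SCH$ holds above a strongly compact cardinal follows from the strong tree property at an arbitrary regular cardinal $\kappa$. We first prove that it does if simultaneous stationary reflection holds at the single cardinal $\kappa$. In particular, these two principles at $\aleph_2$ imply $\SCH$ at all singular cardinals. It follows that the strong tree property cannot hold at all regular cardinals above $\aleph_1$ if even one of them satisfies simultaneous reflection. There is a similar limitation on the indestructibility of the ordinary tree property. We then reach the same conclusions without reflection, assuming either that $\kappa$ is inaccessible in an inner model with the $\kappa$-cover property, or that $\kappa$ is a fourth successor and there are no weak Kurepa trees on the three preceding cardinals.
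\end{quote}

\section{Introduction}

Let $\kappa\ge\aleph_2$ be a regular cardinal. We say that $\kappa$ has the \emph{strong tree property} if for all $\lambda\ge\kappa$, every thin $(\kappa,\lambda)$-tree has a cofinal branch (see Section \ref{sec:def} for definitions). An inaccessible cardinal has this property exactly when it is strongly compact (Jech \cite{J73}), and the property can also hold at $\aleph_2$ (Wei\ss\ \cite{W}). Solovay \cite{So} proved that if $\kappa$ is strongly compact, then $\lambda^{<\kappa}=\lambda$ for all regular $\lambda\ge\kappa$, and so the singular cardinal hypothesis ($\SCH$) holds above $\kappa$. It has been asked repeatedly whether the strong tree property, or its strengthening $\ITP$, has the same effect when $\kappa$ is accessible; see \cite{HaSi,six,LH,Ad}.

The question bears on the project of obtaining the tree property at all regular cardinals above $\aleph_1$, which also motivates the indestructibility results of Honzik and Stejskalov\'a \cite{HS}. By Specker \cite{Sp}, the tree property at $\mu^{++}$ requires $2^\mu>\mu^+$. A positive answer would therefore show that the project cannot be carried out for the strong tree property. It would also show that the project cannot be carried out if the tree property is to be indestructible under directed closed forcing at even one successor cardinal (see Lemma \ref{lm:indes}).

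Our main result (Theorem \ref{th:main}) gives a positive answer under one additional assumption, which concerns only subsets of $\kappa$:

\begin{quote}
\emph{If $\kappa$ has the strong tree property and satisfies simultaneous stationary reflection, then $\Pk(\lambda)$ has a cofinal subset of size $\lambda$ for every regular $\lambda\ge\kappa$. For $\kappa=\aleph_2$, this implies $\SCH$.}
\end{quote}

In Theorem \ref{th:more} we replace reflection by other assumptions. One of them holds whenever $\kappa$ is obtained from an inaccessible cardinal by a $\kappa$-cc forcing, such as Mitchell forcing or the variant used in \cite{HS}. Another shows that the strong tree property at $\aleph_4$ implies $\SCH$ if there are no weak Kurepa trees on $\aleph_1$, $\aleph_2$ and $\aleph_3$. We have not been able to dispense with an additional assumption altogether, so we do not settle the question in its original form.

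Let us compare this with earlier work. Viale \cite{V06} derived $\SCH$ from $\mathsf{PFA}$ using covering matrices. The same method gives $\SCH$ from the principle $\mathsf{ISP}$ (Viale \cite{V12}, Krueger \cite{Kr}), from a weak form of guessing (Lambie-Hanson and Stejskalov\'a \cite{LHS}), and from a narrow system property (Lambie-Hanson \cite{LH}). Reflection implies $\SCH$ when it is assumed at all large regular cardinals (see Shelah \cite{Sh08}, and Sharon and Viale \cite{SV}). Each of these hypotheses speaks about arbitrarily large cardinals, and none is known to follow from the strong tree property. As Adkisson \cite{Ad} emphasizes, the difficulty is that the tree generated by a covering matrix need not be thin.

The new step in this paper is the construction of a covering matrix whose tree \emph{is} thin (Lemma \ref{lm:matrix}). It is part of an induction which at the same time computes covering numbers and produces cofinal families with few traces on small sets. These families resemble the cofinal Kurepa families which Todorcevic \cite{T} constructs from squares. Our use of reflection in Lemma \ref{lm:short} adapts an argument of Sharon and Viale \cite{SV}, and the end of the proof of Lemma \ref{lm:branch} is Viale's argument from \cite{V06}.

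\subsection{Some examples}

The following examples indicate the scope of Theorem \ref{th:main}.

\medskip\noindent{\bf Example 1.} A strongly compact cardinal is weakly compact, so it satisfies simultaneous reflection. Solovay's theorem is thus a special case of Theorem \ref{th:main}. Martin's Maximum implies both assumptions at $\aleph_2$.

\medskip\noindent{\bf Example 2.} The reflection assumption by itself says nothing about large singular cardinals, even together with the ordinary tree property. Both hold at any weakly compact cardinal, and $\SCH$ can fail above a weakly compact cardinal. At $\aleph_2$, the reflection assumption can be forced from a weakly compact cardinal (see Magidor \cite{M}).

\medskip\noindent{\bf Example 3.} The families with few traces on which our proof depends cannot be constructed in $\mathsf{ZFC}$ alone, because some instances of Chang's conjecture rule them out (see Remark \ref{rm:chang}).

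\section{Preliminaries}

Throughout, $\kappa\ge\aleph_2$ is a fixed regular cardinal. A set is \emph{small} if it has size less than $\kappa$, and $\Pk(X)$ is the set of small subsets of $X$. We often use that a small union of small sets is small.

\subsection{Trees, reflection and covering numbers}\label{sec:def}

A \emph{$(\kappa,X)$-tree} is a sequence $\langle T_z \mid z\in\Pk(X)\rangle$ such that each $T_z$ is a non-empty set of subsets of $z$, and $t\cap z'\in T_{z'}$ whenever $t\in T_z$ and $z'\sub z$. It is \emph{thin} if every $T_z$ is small. A \emph{cofinal branch} is a set $b\sub X$ with $b\cap z\in T_z$ for all $z\in\Pk(X)$. Whether all thin $(\kappa,X)$-trees have cofinal branches depends only on $|X|$.

\begin{definition}
We say that $\kappa$ satisfies \emph{simultaneous reflection} if there is a stationary $S\sub\kappa$ with the following property. For every family of fewer than $\kappa$ stationary subsets of $S$, there is $\nu<\kappa$ of uncountable cofinality such that every member of the family is stationary in $\nu$.
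\end{definition}

For $\kappa=\aleph_2$ it is thus enough that any $\aleph_1$ many stationary subsets of $\omega_2\cap\mathrm{cof}(\omega)$ have a common reflection point.

We write $u(\lambda)$ for the least size of a $\sub$-cofinal subset of $\Pk(\lambda)$. Note that $u$ is non-decreasing. We need two theorems of Shelah (see \cite[Section 2]{AM}).

\begin{fact}\label{fact}
\begin{enumerate}
\item[(i)] Let $\mu$ be a singular cardinal of uncountable cofinality. There are a club $C\sub\mu$ of order type $\cf(\mu)$, consisting of cardinals, and functions $f_\beta\in\prod_{\gamma\in C}\gamma^+$ for $\beta<\mu^+$, such that every $g\in\prod_{\gamma\in C}\gamma^+$ is below some $f_\beta$ on a final segment of $C$.
\item[(ii)] Let $\sigma$ and $\tau$ be regular with $\sigma^{++}\le\tau$. There is a sequence $\langle C_\xi\mid \xi\in\tau\cap\mathrm{cof}(\sigma)\rangle$ such that $C_\xi$ is a club in $\xi$ of order type $\sigma$, and every club in $\tau$ includes some $C_\xi$.
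\end{enumerate}
\end{fact}

The next lemma is a standard form of Silver's theorem.

\begin{lemma}\label{lm:silver}
Suppose $\omega<\cf(\mu)<\kappa<\mu$, and $u(\gamma)\le\gamma^+$ for all cardinals $\gamma<\mu$. Then $u(\mu)\le\mu^+$.
\end{lemma}

\begin{proof}
Take $C$ and $f_\beta$ as in Fact \ref{fact}(i), with $\min C>\kappa$. For $\gamma\in C$, fix a cofinal family $\{a^\gamma_\xi\mid\xi<\gamma^+\}$ in $\Pk(\gamma)$ and injections $e^\gamma_\beta:f_\beta(\gamma)\to\gamma$. For $\beta<\mu^+$ and $\delta\in C$, let
$$Z_{\beta,\delta}=\bigcup\{a^\gamma_\xi\mid \gamma\in C,\ \xi<f_\beta(\gamma),\ e^\gamma_\beta(\xi)<\delta\}.$$
This set has size at most $\delta$, and $u(\delta)<\mu$. So it suffices to show that each small $y\sub\mu$ is included in some $Z_{\beta,\delta}$.

Choose $g$ with $y\cap\gamma\sub a^\gamma_{g(\gamma)}$ for all $\gamma\in C$, and choose $\beta$ such that $g$ is eventually below $f_\beta$. By Fodor's lemma, there is $\delta\in C$ such that $e^\gamma_\beta(g(\gamma))<\delta$ for unboundedly many $\gamma\in C$. Then $y\sub Z_{\beta,\delta}$.
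\end{proof}

\subsection{Thin families and thin operators}

\begin{definition}
A family $\F$ of subsets of $X$ is \emph{thin} if $\{A\cap x\mid A\in\F\}$ is small for every $x\in\Pk(X)$.

A \emph{thin operator} on $X$ is a partial function $c$ from $\Pk(X)$ to $\Pk(X)$ such that $y\sub c(y)$ for all $y\in\mathrm{dom}(c)$, and
$$\{c(y)\mid y\in\mathrm{dom}(c),\ y\sub x\}\text{ is small for every }x\in\Pk(X).$$
It is \emph{total} if its domain is $\Pk(X)$. A set $A\sub X$ is \emph{$c$-closed} if $c(y)\sub A$ for all $y\in\mathrm{dom}(c)$ with $y\sub A$.
\end{definition}

The existence of a total thin operator on $X$ depends only on $|X|$. If $X$ is small, the constant function with value $X$ is one.

\begin{lemma}\label{lm:closed}
\begin{enumerate}
\item[(i)] If $c$ is a total thin operator on $X$, then the $c$-closed sets form a thin family.
\item[(ii)] Suppose $\eta\ge\kappa$ and $u(\eta)\le\eta$. Given at most $\eta$ thin operators on $X$, every $Z\sub X$ of size at most $\eta$ is included in a set of size at most $\eta$ which is closed under all of them.
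\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A$ is $c$-closed and $x$ is small, then $A\cap x=c(A\cap x)\cap x$.

(ii) The set $\Pk(Z)$ has a cofinal subset of size at most $\eta$, and on the subsets of each of its members every operator takes fewer than $\kappa$ values. Hence adding to $Z$ all values of the operators on subsets of $Z$ gives a set of size at most $\eta$. Repeat this $\kappa$ times, taking unions at limit stages.
\end{proof}

Thin operators can be glued together as follows.

\begin{lemma}\label{lm:glue}
Let $\langle A_s\mid s\in I\rangle$ be subsets of $X$, where $I$ is well-ordered, and let $c_s$ be a total thin operator on $A_s$. For a small set $y$ included in some $A_s$, let $s(y)$ be the least such $s$, and put $d(y)=c_{s(y)}(y)$.
\begin{enumerate}
\item[(i)] If $\{s(y)\mid y\in\mathrm{dom}(d),\ y\sub x\}$ is small for every small $x$, then $d$ is a thin operator.
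\item[(ii)] This is the case if the family $\{A_s\mid s\in I\}$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the subsets of $x$, only a small set of the operators $c_s$ is used, and each of them takes a small set of values.

(ii) If $y\sub x$, then $s(y)$ is the least $s$ with $A_s\cap x=A_{s(y)}\cap x$. So distinct values of $s(y)$ give distinct traces on $x$.
\end{proof}

We can now state what will be proved by induction.

\begin{definition}
An infinite cardinal $\lambda$ is \emph{well covered} if there is a total thin operator on $\lambda$, $u(\lambda)\le\lambda^+$, and moreover $u(\lambda)\le\lambda$ in case $\cf(\lambda)\ge\kappa$.
\end{definition}

\begin{lemma}\label{lm:easy}
Every infinite $\lambda<\kappa$ is well covered. If $\cf(\lambda)\ge\kappa$ and all smaller infinite cardinals are well covered, then so is $\lambda$.
\end{lemma}

\begin{proof}
The first statement is trivial. For the second, every small subset of $\lambda$ is included in an ordinal $\xi<\lambda$, and $u(|\xi|)\le\lambda$. Hence $u(\lambda)\le\lambda$. The ordinals below $\lambda$ form a thin family, since their traces on $x$ are initial segments of $x$. Lemma \ref{lm:glue} now gives a total thin operator on $\lambda$.
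\end{proof}

So only singular cardinals $\mu$ with $\cf(\mu)<\kappa<\mu$ require work.

\subsection{Matrices}\label{sec:matrix}

For each such $\mu$, we write $\theta=\cf(\mu)$ and fix an increasing sequence $\langle\mu_i\mid i<\theta\rangle$ of regular cardinals, cofinal in $\mu$, with $\mu_0\ge\kappa^{+3}$. The following is a variant of Viale's notion of a covering matrix.

\begin{definition}
A \emph{$\mu$-matrix} on $X$ of length $\delta\le\mu^+$ is a system $\langle A^\beta_i\mid\beta<\delta,\ i<\theta\rangle$ of subsets of $X$, called its \emph{entries}, such that:
\begin{enumerate}
\item[(M1)] $|A^\beta_i|\le\mu_i$, and $A^\beta_i\sub A^\beta_j$ for $i<j$.
\item[(M2)] If $\alpha<\beta$, then $A^\alpha_i\sub A^\beta_i$ for all large enough $i<\theta$.
\item[(M3)] If $\omega<\cf(\beta)\le\mu_0$, then there is a club $E\sub\beta$ such that $A^\alpha_i\sub A^\beta_i$ for all $\alpha\in E$ and all $i<\theta$.
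\end{enumerate}
For $x\in\Pk(X)$, we write $\alpha\sim_x\beta$ if $A^\alpha_i\cap x=A^\beta_i\cap x$ for all large enough $i$. Let $J(x)$ be the set of the least elements of the $\sim_x$-classes. The matrix is \emph{short} if $J(x)$ is small for every small $x$.
\end{definition}

By (M2), the $\sim_x$-classes are intervals. Suppose $|J(x)|\ge\tau$ for a regular cardinal $\tau$. Then there is
\begin{equation}\label{eq:seq}
\text{a continuous increasing sequence $\langle\alpha_\nu\mid\nu<\tau\rangle$ with $\alpha_\nu\not\sim_x\alpha_{\nu'}$ for $\nu\ne\nu'$.}
\end{equation}
To see this, start with $\alpha_0=0$, let $\alpha_{\nu+1}$ be the least element of $J(x)$ above $\alpha_\nu$, and take suprema at limits. By induction, $\alpha_\nu$ is at most the $\nu$-th element of $J(x)$, so the recursion does not stop before $\tau$.

Given such a sequence, we put
$$r_\nu=\{(i,\xi)\in\theta\times x\mid \xi\in A^{\alpha_\nu}_i\}.$$
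We write $r\sub^* r'$ if $r\setminus r'\sub i\times x$ for some $i<\theta$. By (M2) and (\ref{eq:seq}),
\begin{equation}\label{eq:strict}
\text{if $\nu<\nu'$, then $r_\nu\sub^* r_{\nu'}$ and $r_{\nu'}\not\sub^* r_\nu$.}
\end{equation}
By (M3) and the continuity of the sequence,
\begin{equation}\label{eq:club}
\text{if $\omega<\cf(\nu)\le\mu_0$, then $r_{\nu'}\sub r_\nu$ for club many $\nu'<\nu$.}
\end{equation}

\section{Solovay's theorem from reflection}\label{sec:main}

In the next three lemmas, $\mu$ is a singular cardinal with $\theta=\cf(\mu)<\kappa<\mu$. Reflection is used only in the first of them.

\begin{lemma}\label{lm:short}
If $\kappa$ satisfies simultaneous reflection, then every $\mu$-matrix is short.
\end{lemma}

\begin{proof}
Let $S$ witness simultaneous reflection, and suppose that $|J(x)|\ge\kappa$ for a small $x$. Take $\langle r_\nu\mid\nu<\kappa\rangle$ as in Section \ref{sec:matrix}. For $p\in\theta\times x$ let
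$$S_p=\{\nu\in S\mid p\in r_\nu\},$$
and let $R$ be the set of those $p$ for which $S_p$ is stationary. As $\theta\times x$ is small, there is a club $C\sub\kappa$ disjoint from $S_p$ for all $p\notin R$. Thus $r_\nu\sub R$ for all $\nu\in S\cap C$.

Choose $\nu^*<\kappa$ of uncountable cofinality such that $S_p$ is stationary in $\nu^*$ for all $p\in R$. Each of these sets meets the club given by (\ref{eq:club}) for $\nu^*$, and therefore $R\sub r_{\nu^*}$. Now any $\nu\in S\cap C$ above $\nu^*$ satisfies $r_\nu\sub r_{\nu^*}$, which contradicts (\ref{eq:strict}).
\end{proof}

We turn to the construction of a matrix with few traces. It uses no information about $u(\mu)$, and this is what will allow us to use it for computing $u(\mu)$.

\begin{lemma}\label{lm:matrix}
Suppose that all infinite cardinals below $\mu$ are well covered and every $\mu$-matrix is short. Let $\langle a_\beta\mid\beta<\mu^+\rangle$ be small subsets of a set $X$. Then there is a $\mu$-matrix on $X$ of length $\mu^+$ such that $a_\beta\sub A^\beta_0$ for all $\beta$, and its entries form a thin family.
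\end{lemma}

\begin{proof}
We define the entries by recursion on $\beta$. Each entry $A^\beta_i$ will have size less than $\mu$, so as soon as it is defined we can fix a total thin operator $c^\beta_i$ on it.

Suppose we have a matrix of length $\beta\le\mu^+$. If a small set $y$ is included in one of its entries, let $(\alpha(y),i(y))$ be the lexicographically least pair $(\alpha,i)$ with $y\sub A^\alpha_i$, and put
$$d_\beta(y)=c^{\alpha(y)}_{i(y)}(y).$$
These values do not change when the matrix is made longer, so $d_\beta\sub d_{\beta'}$ for $\beta<\beta'$.

\begin{claim}\label{cl}
If $x$ is small and $y\sub x$ is in the domain of $d_\beta$, then $\alpha(y)\in J(x)$. Consequently $d_\beta$ is a thin operator.
\end{claim}

\begin{proof}
Suppose $\alpha<\alpha(y)$ and $\alpha\sim_x\alpha(y)$. By (M1), for all large $j$ we have
$$y\sub A^{\alpha(y)}_j\cap x=A^\alpha_j\cap x,$$
contrary to the minimality of $\alpha(y)$. So $(\alpha(y),i(y))$ lies in $J(x)\times\theta$. This set is small because the matrix is short, and Lemma \ref{lm:glue}(i) applies.
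\end{proof}

Now let $\beta<\mu^+$. Write $\beta=\bigcup_{i<\theta}L_i$, where the sets $L_i$ increase with $i$ and $|L_i|\le\mu_i$. If $\omega<\cf(\beta)\le\mu_0$, we also require that $L_0$ includes a club in $\beta$. Since $\mu_i$ is regular and well covered, $u(\mu_i)\le\mu_i$. By recursion on $i<\theta$, use Lemma \ref{lm:closed}(ii) to choose a $d_\beta$-closed set $A^\beta_i$ of size at most $\mu_i$ which includes
$$a_\beta\ \cup\ \bigcup_{j<i}A^\beta_j\ \cup\ \bigcup_{\alpha\in L_i}A^\alpha_i.$$
Conditions (M1)--(M3) are preserved, so this completes the construction.

To verify thinness, let $d=d_{\mu^+}$, fix a small set $x$, and consider a trace $y=A^\beta_i\cap x$. Clearly $\alpha(y)\le\beta$, and there are two cases.

If $\alpha(y)=\beta$, then $\beta\in J(x)$ by Claim \ref{cl}. There are at most $|J(x)|\cdot\theta<\kappa$ traces of this kind.

If $\alpha(y)<\beta$, then $y$ is in the domain of $d_\beta$. As $A^\beta_i$ is $d_\beta$-closed, $y\sub d(y)\sub A^\beta_i$, and hence $y=d(y)\cap x$. Since $d$ is a thin operator, there are fewer than $\kappa$ traces of this kind as well.
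\end{proof}

The strong tree property enters in the following lemma.

\begin{lemma}\label{lm:branch}
Suppose that $\kappa$ has the strong tree property, $\cf(\mu)=\omega$, and $u(\gamma)\le\gamma^+$ for all cardinals $\gamma<\mu$. Suppose further that there is a $\mu$-matrix on $\mu^+$ of length $\mu^+$ such that:
\begin{enumerate}
\item[(i)] $\beta\in A^\beta_0$ for all $\beta<\mu^+$;
\item[(ii)] the entries form a thin family;
\item[(iii)] $|J(x)|\le\mu$ for every small $x$.
\end{enumerate}
Then $u(\mu)\le\mu^+$.
\end{lemma}

\begin{proof}
For $z\sub\omega\times\mu^+$, write $z_n=\{\xi\mid(n,\xi)\in z\}$. Let $z$ be small and $x=\bigcup_n z_n$. By (iii), we can fix $\beta_z<\mu^+$ such that $\beta\sim_x\beta_z$ for all $\beta\ge\beta_z$. Let $T_z$ consist of all $t\sub z$ such that:
\begin{enumerate}
\item[(a)] for every $n$ there is $\beta<\mu^+$ with $t_n=A^\beta_n\cap z_n$;
\item[(b)] $t_n=A^{\beta_z}_n\cap z_n$ for all but finitely many $n$.
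\end{enumerate}
The set $T_z$ is non-empty. Its elements differ from one another in finitely many coordinates, and by (ii) each coordinate has a small set of possible values. So $T_z$ is small.

Condition (b) keeps its meaning if $\beta_z$ is replaced by any larger ordinal below $\mu^+$. Given $z'\sub z$, we may therefore use the same ordinal for $z$ and $z'$, and it follows that $t\cap z'\in T_{z'}$ for $t\in T_z$. Thus we have a thin $(\kappa,\omega\times\mu^+)$-tree. Let $b$ be a cofinal branch.

Fix $\xi<\mu^+$, and let $z=\omega\times\{\xi\}$. For $\beta>\max\{\xi,\beta_z\}$ and all large $n$, we have $\xi\in A^\xi_n\sub A^\beta_n$ by (i), (M1) and (M2). By (b), $\xi\in b_n$ for all large $n$. Hence $\mu^+=\bigcup_n b_n$, and we can fix $n$ with $|b_n|=\mu^+$.

Let $y\sub b_n$ be small, and let $z=\{n\}\times y$. Then $z=b\cap z\in T_z$, so by (a) there is $\beta$ with $y\sub A^\beta_n$. Every small subset of $b_n$ is thus included in one of $\mu^+$ many sets of size at most $\mu_n$. Therefore
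$$u(\mu)\le u(\mu^+)=u(|b_n|)\le\mu^+\cdot u(\mu_n)=\mu^+.\qedhere$$
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{th:main}
Suppose that $\kappa\ge\aleph_2$ is regular, has the strong tree property, and satisfies simultaneous reflection. Then every infinite cardinal is well covered. In particular, $\Pk(\lambda)$ has a cofinal subset of size $\lambda$ for every regular $\lambda\ge\kappa$.
\end{theorem}

\begin{proof}
We argue by induction. By Lemma \ref{lm:easy}, it suffices to consider $\mu$ with $\cf(\mu)<\kappa<\mu$ such that all smaller infinite cardinals are well covered. Every $\mu$-matrix is short by Lemma \ref{lm:short}, so Lemma \ref{lm:matrix} is available.

We first show that $u(\mu)\le\mu^+$. If $\cf(\mu)>\omega$, this is Lemma \ref{lm:silver}. If $\cf(\mu)=\omega$, apply Lemma \ref{lm:matrix} with $X=\mu^+$ and $a_\beta=\{\beta\}$. The resulting matrix satisfies the assumptions of Lemma \ref{lm:branch}, which gives the bound.

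We can now enumerate a cofinal subset of $\Pk(\mu)$ as $\langle a_\beta\mid\beta<\mu^+\rangle$. Apply Lemma \ref{lm:matrix} to this sequence, with $X=\mu$. The entries of the matrix form a thin family, each of them carries a total thin operator, and every small subset of $\mu$ is included in one of them. By Lemma \ref{lm:glue}, there is a total thin operator on $\mu$. So $\mu$ is well covered.
\end{proof}

\begin{remark}\label{rm:chang}
The existence of total thin operators is not a theorem of $\mathsf{ZFC}$. Let $\kappa=\chi^+$ and $\cf(\gamma)<\kappa<\gamma$. Assume Chang's conjecture in the form that every structure on $\gamma^+$ in a countable language has an elementary substructure $N$ with $\chi\sub N$, $|N|=\chi^+$ and $|N\cap\gamma|=\chi$. Instances with $\chi$ singular follow from large cardinals (see \cite{LMS}).

Suppose $c$ is a total thin operator on $\gamma$. Its range is cofinal in $\Pk(\gamma)$, so it has size at least $\gamma^+$. Choose $\langle y_\alpha\mid\alpha<\gamma^+\rangle$ with pairwise distinct values $c(y_\alpha)$, and take $N$ closed under enumerations of the sets $y_\alpha$. Then $c$ takes $\kappa$ many values on the subsets of the small set $N\cap\gamma$, a contradiction.
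\end{remark}

\subsection{Some applications}

\subsubsection{Cardinal arithmetic}

Recall that $\SCH$ states that $\mu^{\cf(\mu)}=\mu^+$ for every singular $\mu$ with $2^{\cf(\mu)}<\mu$.

\begin{corollary}\label{cor:sch}
Under the assumptions of Theorem \ref{th:main}:
\begin{enumerate}
\item[(i)] $\lambda^{<\kappa}=\lambda\cdot 2^{<\kappa}$ for every regular $\lambda\ge\kappa$.
\item[(ii)] $2^\mu=\mu^+$ for every singular strong limit $\mu>\kappa$.
\item[(iii)] If $\kappa<\aleph_\omega$, then $\SCH$ holds.
\item[(iv)] Shelah's Strong Hypothesis holds above $\kappa$, i.e.\ $\mathrm{pp}(\mu)=\mu^+$ for every singular $\mu>\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) holds because $|\Pk(\lambda)|\le u(\lambda)\cdot2^{<\kappa}$.

If $\mu>\kappa$ has cofinality $\omega$, then $\mu^\omega\le u(\mu)\cdot\kappa^\omega\le\mu^+\cdot\kappa^\omega$. Moreover $\kappa^\omega=\kappa\cdot2^\omega$ when $\kappa<\aleph_\omega$. This proves (ii) and (iii) at countable cofinality, and Silver's theorems \cite[Theorems 8.12 and 8.13]{J} give the remaining cases.

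For (iv), let $\cf(\mu)=\omega$, and let $a$ be a countable set of regular cardinals in $[\kappa,\mu)$. As $y$ ranges over a cofinal subset of $\Pk(\mu)$, the functions $\rho\mapsto\sup(y\cap\rho)$ are cofinal in $\prod a$. Hence $\mathrm{pp}(\mu)=\mu^+$. If $\cf(\mu)>\omega$, then $\mathrm{pp}(\gamma)=\gamma^+$ for stationarily many $\gamma<\mu$, and this implies $\mathrm{pp}(\mu)=\mu^+$ by \cite[Chapter II, Claim 2.4]{Sh94}.
\end{proof}

\subsubsection{The strong tree property at all regular cardinals}

Specker \cite{Sp} showed that $2^\mu=\mu^+$ yields a special $\mu^{++}$-Aronszajn tree. Corollary \ref{cor:sch}(ii) therefore has the following consequence.

\begin{corollary}\label{cor:global}
If $\kappa$ has the strong tree property and satisfies simultaneous reflection, then the tree property fails at $\mu^{++}$ for every singular strong limit $\mu>\kappa$.

Hence it is inconsistent that every regular cardinal above $\aleph_1$ has the strong tree property (or $\ITP$) while at least one of them satisfies simultaneous reflection.
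\end{corollary}

\subsubsection{Indestructibility of the tree property}

Unger \cite{U}, and Honzik and Stejskalov\'a \cite[Section 4]{HS}, construct models in which the tree property at a double successor $\kappa$ is indestructible under all $\kappa$-directed closed forcings. This degree of indestructibility already gives the strong tree property. We include the proof, which is Silver's branch argument.

\begin{lemma}\label{lm:indes}
Suppose that $\kappa$ is not a strong limit, and that $\Coll(\kappa,\lambda)$ forces the tree property at $\kappa$ for every $\lambda\ge\kappa$. Then $\kappa$ has the strong tree property.
\end{lemma}

\begin{proof}
Let $T$ be a thin $(\kappa,\lambda)$-tree, and let $g:\kappa\to\lambda$ be the generic surjection. The collapse adds no small sets of ordinals. So the levels $T_{g''\nu}$, $\nu<\kappa$, form a $\kappa$-tree in the extension, and a branch through it yields a cofinal branch $b$ through $T$. It suffices to show that $b\in V$.

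Suppose some condition forces that $\dot b$ is a cofinal branch which is not in $V$. Let $\sigma<\kappa$ be least with $2^\sigma\ge\kappa$. Then $2^{<\sigma}<\kappa$. Below the given condition, use $\kappa$-closure to choose conditions $p_s$ for $s\in 2^{\le\sigma}$, decreasing along branches, and ordinals $\xi_s$ for $s\in2^{<\sigma}$, such that $p_{s^\frown0}$ and $p_{s^\frown1}$ decide ``$\xi_s\in\dot b$'' in opposite ways. The set $x$ of all $\xi_s$ is small. For each $f\in2^\sigma$, extend $p_f$ to decide $\dot b\cap x$. This gives $2^\sigma\ge\kappa$ distinct elements of $T_x$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:indes}
Suppose that the tree property at $\aleph_2$ is indestructible under $\aleph_2$-directed closed forcing, and that $\aleph_2$ satisfies simultaneous reflection. Then $\SCH$ holds, and the tree property fails at the double successor of every singular strong limit cardinal.
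\end{corollary}

Note that reflection is assumed only in the ground model; it need not be indestructible.

\section{More sufficient conditions}\label{sec:more}

Without reflection, we can still bound the size of $J(x)$. The proof is Shelah's club guessing argument for strongly increasing sequences (see \cite[Section 2]{AM}, and compare \cite{LHS} for covering matrices).

\begin{lemma}\label{lm:guess}
Let $\theta=\cf(\mu)<\kappa<\mu$. For every $\mu$-matrix and every small $x$, we have $|J(x)|\le\lambda^{+3}$, where $\lambda=|x|+\theta$.
\end{lemma}

\begin{proof}
Suppose not, and take $\langle r_\nu\mid\nu<\lambda^{+4}\rangle$ as in Section \ref{sec:matrix}. Put $\tau=\lambda^{+3}$, so that $\tau\le\mu_0$. Let $\langle C_\xi\rangle$ be given by Fact \ref{fact}(ii) for $\sigma=\lambda^+$ and $\tau$.

We define a continuous increasing sequence $\langle\nu_\zeta\mid\zeta\le\tau\rangle$ below $\lambda^{+4}$, starting with $\nu_0=0$. Given $\nu_\zeta$, let
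$$s_{\xi,\zeta}=\bigcup\{r_{\nu_{\zeta'}}\mid\zeta'\in C_\xi,\ \zeta'\le\zeta\}.$$
There are only $\tau$ many $\xi$. So we can choose $\nu_{\zeta+1}>\nu_\zeta$ such that for every $\xi$, if $s_{\xi,\zeta}\sub^* r_\nu$ for some $\nu<\lambda^{+4}$, then this holds for some $\nu<\nu_{\zeta+1}$.

By (\ref{eq:club}), $r_{\nu_\zeta}\sub r_{\nu_\tau}$ for club many $\zeta<\tau$. Fix $\xi$ such that this holds for all $\zeta\in C_\xi$. Then $s_{\xi,\zeta}\sub r_{\nu_\tau}$ for every $\zeta<\tau$, so there is $\nu<\nu_{\zeta+1}$ with $s_{\xi,\zeta}\sub^* r_\nu$. By (\ref{eq:strict}), $r_{\nu_{\zeta'}}\not\sub s_{\xi,\zeta}$ whenever $\zeta'>\zeta$. It follows that $\langle s_{\xi,\zeta}\mid\zeta\in C_\xi\rangle$ is a strictly increasing chain of length $\lambda^+$. This is impossible, because its members are subsets of $\theta\times x$, a set of size at most $\lambda$.
\end{proof}

An inner model $V_0$ of $\mathsf{ZFC}$ has the \emph{$\kappa$-cover property} if every small set of ordinals is included in a small set which belongs to $V_0$. A \emph{weak Kurepa tree} on a regular cardinal $\theta$ is a tree of height and size $\theta$ with more than $\theta$ cofinal branches.

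\begin{theorem}\label{th:more}
Suppose that $\kappa$ has the strong tree property and one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa$ is inaccessible in an inner model with the $\kappa$-cover property.
\item[(b)] $\kappa=\rho^{+4}$ for an infinite cardinal $\rho$, and there are no weak Kurepa trees on $\rho^+$, $\rho^{++}$ and $\rho^{+3}$.
\end{enumerate}
Then every infinite cardinal is well covered, and the conclusions of Corollary \ref{cor:sch} hold.
\end{theorem}

\begin{proof}
The proof of Corollary \ref{cor:sch} uses only that all cardinals are well covered. As before, we consider $\mu$ with $\theta=\cf(\mu)<\kappa<\mu$ such that all smaller infinite cardinals are well covered.

(a) Let $V_0$ be the inner model, and let $\lambda$ be any cardinal. Each small $x\sub\lambda$ is included in a small $x'\in V_0$, and $x'$ has fewer than $\kappa$ subsets in $V_0$. So $\Pk(\lambda)\cap V_0$ is a thin family, and it is cofinal in $\Pk(\lambda)$. By Lemma \ref{lm:glue}, there is a total thin operator on $\lambda$. In particular, there is one on $\mu$ and one on $\mu^+$.

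It remains to show that $u(\mu)\le\mu^+$. By Lemma \ref{lm:silver}, we may assume that $\theta=\omega$. Let $c$ be a total thin operator on $\mu^+$. Repeat the recursion from the proof of Lemma \ref{lm:matrix} with $X=\mu^+$ and $a_\beta=\{\beta\}$, using $c$ in place of each $d_\beta$. The entries of the resulting matrix are $c$-closed, so they form a thin family by Lemma \ref{lm:closed}(i). By Lemma \ref{lm:guess}, $|J(x)|<\mu$ for all small $x$. Hence Lemma \ref{lm:branch} applies.

(b) We use the following standard observation, which is proved by induction on the finitely many cardinals between $\sigma$ and $\rho^{+3}$:
\begin{equation}\label{eq:cover}
\text{if $\rho\le\sigma\le\rho^{+3}$, then $[\rho^{+3}]^{\le\sigma}$ has a cofinal subset of size less than $\kappa$.}
\end{equation}

\emph{Case 1: $\theta\le\rho$.} We show that every $\mu$-matrix is short. This is the only consequence of reflection used in the proof of Theorem \ref{th:main}, so that proof then shows that $\mu$ is well covered.

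Suppose $x$ is small and $|J(x)|\ge\kappa$, and take $\langle\alpha_\nu\mid\nu<\kappa\rangle$ as in (\ref{eq:seq}). For each $\nu$, the relation $\alpha_\nu\not\sim_x\alpha_{\nu+1}$ is witnessed by at most $\theta$ elements of $x$. So there is $w_\nu\sub x$ of size at most $\theta$ with $\alpha_\nu\not\sim_{w_\nu}\alpha_{\nu+1}$. By (\ref{eq:cover}), a single set $x_0\sub x$ of size at most $\rho$ includes $w_\nu$ for $\kappa$ many $\nu$. For each such $\nu$, the set $J(x_0)$ meets the interval $(\alpha_\nu,\alpha_{\nu+1}]$. Hence $|J(x_0)|\ge\rho^{+4}$, contrary to Lemma \ref{lm:guess}.

\emph{Case 2: $\theta\in\{\rho^+,\rho^{++},\rho^{+3}\}$.} Here $u(\mu)\le\mu^+$ by Lemma \ref{lm:silver}, and we need a total thin operator on $\mu$. For $i<\theta$, let $c_i$ be a total thin operator on $\mu_i$, which we view as a thin operator on $\mu$. Let $\F$ be the family of all subsets of $\mu$ of size at most $\kappa$ which are closed under every $c_i$. As $u(\kappa)=\kappa$, Lemma \ref{lm:closed}(ii) shows that every small subset of $\mu$ is included in a member of $\F$. By Lemma \ref{lm:glue}, it suffices to prove that $\F$ is thin.

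Fix a small $x\sub\mu$, and let
$$U=\{(i,A\cap x\cap\mu_i)\mid i<\theta,\ A\in\F\}.$$
Order $U$ by letting $(i,s)<(j,t)$ if $i<j$ and $s=t\cap\mu_i$. This is a tree of height $\theta$. For $A\in\F$, the set $A\cap\mu_i$ is $c_i$-closed, so the levels of $U$ are small by Lemma \ref{lm:closed}(i). Hence $|U|\le\rho^{+3}$.

Distinct traces $A\cap x$ determine distinct cofinal branches of $U$. If there were $\kappa$ many of them, then by (\ref{eq:cover}), $\kappa$ many would be included in one subset of $U$ of size $\theta$. The union of these branches would be a weak Kurepa tree on $\theta$, a contradiction.
\end{proof}

\begin{remark}
Condition (a) holds after any $\kappa$-cc forcing over a model in which $\kappa$ is inaccessible. Together with Lemma \ref{lm:indes}, this sets a limit to indestructibility results of the kind proved in \cite{U,HS}. Suppose such a forcing turns $\kappa$ into a successor cardinal at which the tree property is indestructible under $\kappa$-directed closed forcing. Then the tree property fails in the extension at $\mu^{++}$ for every singular strong limit $\mu>\kappa$. No approximation property is assumed here, in contrast to the results of Viale and Wei\ss\ \cite{VW}, which recover the strong compactness of $\kappa$ in the ground model.
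\end{remark}

\begin{remark}
The assumptions of Theorems \ref{th:main} and \ref{th:more}(b) can be mixed. For $\kappa=\aleph_2$, it suffices to assume, besides the strong tree property, that there is no weak Kurepa tree on $\aleph_1$ and that any \emph{countably} many stationary subsets of some stationary $S\sub\omega_2$ reflect simultaneously. Follow the proof of (b) with $\rho=\omega$ and with $\aleph_1$ in place of $\rho^{+3}$. In Case 1, replace Lemma \ref{lm:guess} by the proof of Lemma \ref{lm:short}, which reflects only countably many sets when $\theta$ and $x$ are countable.
\end{remark}

\section{Open questions}

We end with three questions.

\medskip\noindent{\bf Q1.} Can the reflection assumption be removed from Theorem \ref{th:main}, at least for $\kappa=\aleph_2$?

\medskip\noindent{\bf Q2.} The proof of Theorem \ref{th:more}(a) uses the inner model only to obtain total thin operators. Does the strong tree property at $\aleph_2$ imply that every cardinal carries one? A positive answer would settle Q1 for $\aleph_2$.

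\medskip\noindent{\bf Q3.} Can the strong tree property hold at all regular cardinals above $\aleph_1$? In such a model, none of these cardinals $\kappa$ would satisfy simultaneous reflection or be inaccessible in an inner model with the $\kappa$-cover property. Moreover, for every infinite $\rho$ there would be a weak Kurepa tree on one of $\rho^+$, $\rho^{++}$ and $\rho^{+3}$.

\end{document}
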